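\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[A recursion for motivic characteristic classes]{A recursion for motivic characteristic classes of Dynkin quivers}
\author{Claude}
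\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every positive root of a Dynkin quiver determines an open orbit, whose Chern-Schwartz-MacPherson (CSM) class and motivic Chern (MC) class are elements of the cohomological and K-theoretic Hall algebras. Rim\'anyi proved that the ordered product of the exponentials of these classes, taken over the roots that are stable for a stability function, is the same for all generic stability functions. We give a short proof of this theorem in both theories. It rests on one recursion, obtained by computing the class of a projective bundle in two ways, and it needs neither the Harder-Narasimhan theorem nor varieties of multi-step filtrations. The same recursion gives the product formula for the classes of all orbits. We also prove Rim\'anyi's conjectured formula for the CSM class of the open orbit.
\end{abstract}

\maketitle

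\section{Introduction}

The subject of this note is the Donaldson-Thomas type identity for motivic characteristic classes found in \cite{Ri}, which we derive from a first order recursion.

\subsection{Quiver orbits and Hall algebras}
The equivariant CSM class \cite{M,O} and the equivariant MC class \cite{BSY,FRW,AMSS} are additive extensions of the total Chern class to singular varieties. For invariant subvarieties of quiver representation spaces they can be viewed as elements of the cohomological and K-theoretic Hall algebras (CoHA, KHA) of \cite{KS,YZ}.

For a Dynkin quiver and a positive root $\beta$, let $c^o_\beta$ and $C^o_\beta$ be the two classes of the open orbit in dimension $\beta$. The central result of \cite{Ri}, Theorem 8.5 there, concerns the product of the exponentials of the $c^o_\beta$ (or the quantum exponentials of the $C^o_\beta$) over the stable roots, in order of decreasing phase. It says that this product is independent of the generic stability function. Combinatorial formulas for the CSM classes of type $A$ orbits have since been found by Elkin \cite{E1,E2}, but the only earlier proof of the identity that we know is the original one.

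\subsection{The proof by Harder-Narasimhan filtrations}
That proof follows the pattern of Reineke's Hall algebra identity \cite{Re}, see also \cite{Ke}. To each Kostant partition supported on the stable roots it attaches two incidence varieties over products of partial flag varieties. One parameterizes filtrations with semistable subquotients, the other filtrations with stable subquotients. By the Harder-Narasimhan theorem and the description of the semistable modules, the varieties of the first kind stratify the representation space. Those of the second kind are shown to fiber over them, with products of full flag varieties as fibers, and their classes are identified with multiple shuffle products.

\subsection{The proof by recursion}
Let $M_\beta$ be the indecomposable module of dimension $\beta$. We sort modules $M$ by the single integer $m=\dim\Hom(M_\beta,M)$. The {\bf main step} of the note, Proposition \ref{prop:rec}, gives for suitable level sets $X_m$ of this integer the relation
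\[
\kappa_\beta*\kappa(X_{m-1})=[m]\,\kappa(X_m).
\]
Here $\kappa$ is either characteristic class, $\kappa_\beta$ is $c^o_\beta$ or $C^o_\beta$, and $[m]$ is $m$ or its quantum analogue. Both sides are the class of the bundle over $X_m$ with fibers $\PP\Hom(M_\beta,M)$. This is the recursion satisfied by the terms of an exponential series, and the identity (Theorem \ref{thm:Z}) follows by summing over $m$ and telescoping.

Thus the two families of incidence varieties and the fibration between them are replaced by one projective bundle. The Harder-Narasimhan theorem, semistable modules and Kostant partitions are not used. What we quote is Gabriel's theorem, the formal properties of the two classes, and the localization formula, all of which the original proof needs too.

Several ideas are borrowed. The calculation in a chart in Section \ref{sec:second} is the two-step case of the one in \cite[Proposition 5.5]{Ri}; we carry it out in full. The factor $[m]$ is the analogue of the count of lines that produces divided powers in Ringel's Hall algebra \cite{Rin}. The sets $F_k$ of Section \ref{sec:proof} are the torsion-free classes of Harder-Narasimhan theory, and it is known that chains of such classes can replace stability functions in Hall algebra identities \cite{Ke,T}. A related compatibility of Hall products with characteristic cycles is proved in \cite{H}.

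\subsection{Two further results}
As a {\bf second application} of the recursion we obtain, in Theorem \ref{thm:orbit}, the product formula \cite[Theorem 7.1]{Ri} for the class of an arbitrary orbit, without Reineke's resolution. In Section \ref{sec:co} we prove the {\bf closed formula} for $c^o_\beta$ proposed in \cite[Conjecture 9.2]{Ri}. Neither result is used in the proof of Theorem \ref{thm:Z}.

\section{Quivers}

\subsection{Representation spaces}\label{sec:rep}
Let $Q$ be a quiver with vertex set $Q_0$, arrow set $Q_1$, and tail and head maps $t,h$. For $Q_0$-graded complex vector spaces $U,U'$ put
\[
L(U,U')=\bigoplus_{i\in Q_0}\Hom(U_i,U'_i),\qquad
R(U,U')=\bigoplus_{a\in Q_1}\Hom(U_{t(a)},U'_{h(a)}).
\]
For $\gamma\in\N^{Q_0}$ let $\C^\gamma=(\C^{\gamma(i)})_{i\in Q_0}$. The group $\GL_\gamma=\prod_i\GL_{\gamma(i)}(\C)$ acts on $\Rep_\gamma=R(\C^\gamma,\C^\gamma)$ by change of basis. We regard the points of $\Rep_\gamma$ as modules over the path algebra, so that orbits are isomorphism classes.

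For $b\in\Rep_\beta$ and $\phi\in\Rep_\gamma$, the spaces $\Hom_Q(b,\phi)$ and $\Ext^1_Q(b,\phi)$ are the kernel and the cokernel of
\begin{equation}\label{eqn:d}
L(\C^\beta,\C^\gamma)\to R(\C^\beta,\C^\gamma),\qquad
f\mapsto(\phi_af_{t(a)}-f_{h(a)}b_a)_{a\in Q_1}.
\end{equation}
Hence, for fixed $b$, the condition $\dim\Hom_Q(b,\phi)=m$ defines a locally closed subset of $\Rep_\gamma$, over which these kernels form a vector bundle.

\begin{definition}
A {\em locus} $X$ is a choice of a $\GL_\gamma$-invariant locally closed subset $X_\gamma\subset\Rep_\gamma$ for every $\gamma$. We write $M\in X$ if the module $M$ is isomorphic to a point of some $X_\gamma$.
\end{definition}

\subsection{Dynkin quivers}
From now on $Q$ is of type $A$, $D$ or $E$. We use Gabriel's theorem in the following form, see \cite[Chapters 2, 3]{Ki}. The dimension vector gives a bijection from the isomorphism classes of indecomposable modules to the positive roots. The indecomposable $M_\beta$ of dimension $\beta$ satisfies
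\begin{equation}\label{eqn:gabriel}
\End_Q(M_\beta)=\C,\qquad \Ext^1_Q(M_\beta,M_\beta)=0,
\end{equation}
and its orbit $\OO_\beta$ is open in $\Rep_\beta$. By (\ref{eqn:gabriel}) the stabilizer of a point $b\in\OO_\beta$ is the group of scalars, so we have an isomorphism
\begin{equation}\label{eqn:orbit}
\GL_\beta/\C^*\to\OO_\beta,\qquad [A]\mapsto A\cdot b.
\end{equation}

\section{Motivic characteristic classes}\label{sec:classes}

\subsection{Common notation for cohomology and K theory}
Let $p:X\to V$ be an equivariant morphism of reduced complex varieties with a torus action, where $V$ is smooth. The symbol $\kappa(X\to V)$ has two readings, and each argument up to Section \ref{sec:DT} is valid for both. In cohomology it is the equivariant CSM class of the constructible function $v\mapsto\chi(p^{-1}(v))$. In K theory it is the equivariant MC class of $p$, which is a polynomial in a variable $y$. For a bundle $E$ with Chern roots $w_j$, and for $m\geq1$, we write
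\[
\begin{array}{l|c|c|c}
 & c(E) & e(E) & [m]\\ \hline
\text{cohomology} & \prod(1+w_j) & \prod w_j & m\\
\text{K theory} & \prod(1+y/w_j) & \prod(1-1/w_j) & 1-y+\ldots+(-y)^{m-1}
\end{array}
\]
and we put $[m]!=[1][2]\cdots[m]$ and $[0]!=1$.

\subsection{Properties}
The class $\kappa(X\to V)$ depends only on the isomorphism type of $X$ over $V$, and it has the following standard properties. See \cite{O,W} for cohomology, and \cite[Section 2]{FRW}, \cite[Theorem 4.2]{AMSS} for K theory.
\begin{itemize}
\item (additivity) It is additive under finite decompositions of $X$ into invariant locally closed subsets.
\item (push-forward) If $\pi:V\to V'$ is proper and equivariant, with $V'$ smooth, then $\kappa(X\to V')=\pi_*\kappa(X\to V)$.
\item (locality) Its restriction to an invariant open set $V^\circ\subset V$ is $\kappa(p^{-1}(V^\circ)\to V^\circ)$.
\item (product) $\kappa(X\times X'\to V\times V')=\kappa(X\to V)\,\kappa(X'\to V')$.
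\item (normalization) $\kappa(V\subset V)=c(TV)$.
\end{itemize}
The classes are also compatible with restriction along homomorphisms of the acting groups. For a representation $W$ we get
\[
\kappa(W\subset W)=c(W),\qquad \kappa(\{0\}\subset W)=e(W),
\]
and if $\dim W=m\geq 1$, then
\begin{equation}\label{eqn:P}
\kappa(\PP W\to\mathrm{pt})=[m].
\end{equation}
Indeed, in cohomology this is the Euler characteristic of $\PP W$. In K theory it holds because for $0\leq j<m$ the only non-zero cohomology of $\Omega^j_{\PP W}$ is $H^j=\C$, with the trivial action.

Finally we recall the localization formula \cite{AB}, \cite[Section 5.11]{CG}. Let $\Gamma$ be a smooth projective variety with finitely many torus fixed points $x$, let $W$ be a representation, and let $\pi:\Gamma\times W\to W$ be the projection. Identify classes on $W$ with their restrictions to $0$. Then every equivariant class $\xi$ on $\Gamma\times W$ satisfies
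\begin{equation}\label{eqn:loc}
\pi_*\xi=\sum_x\frac{\xi|_{(x,0)}}{e(T_x\Gamma)}.
\end{equation}

\section{The cohomological and the K-theoretic Hall algebra}

Let $\T\subset\GL_\gamma$ be the diagonal torus, and let $\alpha_{i,1},\ldots,\alpha_{i,\gamma(i)}$ be its weights on $\C^{\gamma(i)}$. Let $\HH_\gamma$ be the space of polynomials over $\C$ in all these variables that are symmetric in the variables of each vertex. Let $\KK_\gamma$ be the space of Laurent polynomials over $\C(y)$ with the same symmetry. The CoHA is $\HH=\prod_\gamma\HH_\gamma$ and the KHA is $\KK=\prod_\gamma\KK_\gamma$.

In either algebra the product of elements $f,g$ of degrees $\beta,\delta$ is defined by
\begin{equation}\label{eqn:shuffle}
f*g=\sum_{U\oplus U'}f(U)\,g(U')\,e(R(U,U'))\,c(R(U',U))\,\frac{c(L(U,U'))}{e(L(U,U'))}.
\end{equation}
The sum runs over the decompositions of $\C^{\beta+\delta}$ into graded coordinate subspaces $U,U'$ of dimensions $\beta,\delta$, and $f(U)$ means $f$ evaluated at the weights of $U$. This is the associative shuffle product of \cite[Definition 6.1]{Ri}. Its unit is the element $1$ of degree $0$.

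\begin{definition}
For a locus $X$ and a positive root $\beta$, define the elements
\[
\kappa(X)=\sum_\gamma\kappa(X_\gamma\subset\Rep_\gamma),\qquad
\kappa_\beta=\kappa(\OO_\beta\subset\Rep_\beta),\qquad
\Exp(\kappa_\beta)=\sum_{m\geq0}\frac{\kappa_\beta^{*m}}{[m]!}
\]
of $\HH$ or $\KK$.
\end{definition}

The classes here are taken $\T$-equivariantly; they are the same symmetric functions as the $\GL_\gamma$-equivariant ones. In the notation of \cite{Ri}, our $\kappa_\beta$ is $c^o_\beta$ or $C^o_\beta$, and our $\Exp$ is $\Exp^*$ or $\Exp^*_y$.

\section{The recursion}

\begin{proposition}\label{prop:rec}
Let $\beta$ be a positive root, let $m\geq1$, and let $X,Y$ be loci with the following properties.
\begin{enumerate}[(a)]
\item If $M\in X$, then $\Hom_Q(M_\beta,M)$ has dimension $m$, and its non-zero elements are injective.
\item In every exact sequence $0\to M_\beta\to M\to N\to0$ we have $M\in X$ if and only if $N\in Y$.
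\end{enumerate}
Then $\kappa_\beta*\kappa(Y)=[m]\,\kappa(X)$.
\end{proposition}

We compare the components of degree $\gamma$. If $\delta=\gamma-\beta$ has a negative coordinate, then $X_\gamma$ is empty by (a), and both components vanish. Otherwise fix $b\in\OO_\beta$, let $\T$ act on $W=L(\C^\beta,\C^\gamma)$ through the target, and consider the $\T$-variety
\[
\Sigma=\{([f],\phi)\in\PP W\times X_\gamma\ :\ f\in\Hom_Q(b,\phi)\}.
\]
We will compute $\kappa(\Sigma\to\Rep_\gamma)$ twice.

\subsection{The variety $\Sigma$ as a projective bundle}
By (a), the spaces $\Hom_Q(b,\phi)$ form a rank $m$ subbundle of $W\times X_\gamma$. The matrix units are a basis of weight vectors of $W$. Let $W_1,W_2,\ldots$ be the finitely many $m$-dimensional coordinate subspaces for this basis. For each $\phi\in X_\gamma$, at least one of the coordinate projections $\Hom_Q(b,\phi)\to W_j$ is an isomorphism. Let $X^j$ be the set of those $\phi$ for which $j$ is the first such index.

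The sets $X^j$ are $\T$-invariant and locally closed, and they partition $X_\gamma$. Over $X^j$ the projection identifies $\Sigma$ equivariantly with $\PP W_j\times X^j$. By additivity, the product property and (\ref{eqn:P}),
\begin{equation}\label{eqn:first}
\kappa(\Sigma\to\Rep_\gamma)=\sum_j[m]\,\kappa(X^j\subset\Rep_\gamma)=[m]\,\kappa(X_\gamma\subset\Rep_\gamma).
\end{equation}

\subsection{The variety $\Sigma$ over a Grassmannian}\label{sec:second}
By (a) and (b), a pair $([f],\phi)\in\PP W\times\Rep_\gamma$ lies in $\Sigma$ exactly when $f:b\to\phi$ is an injective homomorphism with cokernel in $Y$. Let $\Gr=\prod_i\Gr(\beta(i),\C^{\gamma(i)})$, and let $\xi$ be the class $\kappa$ of the map
\[
\rho:\Sigma\to\Gr\times\Rep_\gamma,\qquad ([f],\phi)\mapsto(\im f,\phi).
\]
Then $\kappa(\Sigma\to\Rep_\gamma)$ is the push-forward of $\xi$, which we calculate by (\ref{eqn:loc}).

A fixed point of $\Gr$ is a coordinate subspace $U\cong\C^\beta$. Let $U'\cong\C^\delta$ be the complementary coordinate subspace, and write block matrices with respect to $U\oplus U'$. For $u\in L(U,U')$ put $g_u=\left(\begin{smallmatrix}1&0\\u&1\end{smallmatrix}\right)\in\GL_\gamma$. The map
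\[
L(U,U')\times\Rep_\gamma\to\Gr\times\Rep_\gamma,\qquad
(u,\psi)\mapsto(g_uU,\ g_u\cdot\psi)
\]
is a $\T$-equivariant open embedding that sends the origin to $(U,0)$. The points of $\Sigma$ over this chart are the pairs $([g_uf],\,g_u\cdot\psi)$, where $f:b\to\psi$ is a homomorphism with image $U$ and cokernel in $Y$. In blocks this condition reads
\[
f=\begin{pmatrix}A\\0\end{pmatrix},\quad
\psi=\begin{pmatrix}A\cdot b&z\\0&\nu\end{pmatrix},\qquad
A\in\GL_\beta,\quad z\in R(U',U),\quad \nu\in Y_\delta.
\]
As $f$ is taken up to a scalar, (\ref{eqn:orbit}) shows that over the chart $\rho$ is isomorphic to the inclusion
\begin{multline*}
L(U,U')\times\OO_\beta\times Y_\delta\times\{0\}\times R(U',U)\\
\subset\ L(U,U')\times R(U,U)\times R(U',U')\times R(U,U')\times R(U',U).
\end{multline*}
Locality and the product property give
\[
\xi|_{(U,0)}=c(L(U,U'))\cdot\kappa_\beta(U)\cdot\kappa(Y_\delta\subset\Rep_\delta)(U')\cdot e(R(U,U'))\cdot c(R(U',U)).
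\]
Since $T_U\Gr=L(U,U')$, the sum (\ref{eqn:loc}) is the sum (\ref{eqn:shuffle}). That is,
\[
\kappa(\Sigma\to\Rep_\gamma)=\kappa_\beta*\kappa(Y_\delta\subset\Rep_\delta).
\]
Together with (\ref{eqn:first}) this proves Proposition \ref{prop:rec}. \qed

\begin{example}
Let $Q=(1\to2)$ and $\beta=(1,0)$. A module is a linear map $\phi$, and $\Hom_Q(M_\beta,\phi)=\ker\phi$. The proposition applies to $X=\{\dim\ker\phi=m\}$ and $Y=\{\dim\ker\phi=m-1\}$. Take $m=1$ and $\gamma=(2,1)$, and write $a_j=\alpha_{1,j}$, $x=\alpha_{2,1}$. In cohomology the recursion becomes
\[
(x-a_1)\frac{1+a_2-a_1}{a_2-a_1}+(x-a_2)\frac{1+a_1-a_2}{a_1-a_2}=1+2x-a_1-a_2,
\]
where the right hand side is the CSM class of the set of non-zero maps $\C^2\to\C$.
\end{example}

\section{Classes of orbits in the CoHA and KHA}

An ordering $\beta_1,\ldots,\beta_n$ of all the positive roots is called a {\em Reineke order} if
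\[
\Hom_Q(M_{\beta_j},M_{\beta_k})=0=\Ext^1_Q(M_{\beta_k},M_{\beta_j})\qquad\text{for }j<k.
\]

\begin{theorem}[{\cite[Theorem 7.1]{Ri}}]\label{thm:orbit}
For a Reineke order, the orbit $X$ of the module $M=\bigoplus_jM_{\beta_j}^{\oplus m_j}$ has class
\[
\kappa(X)=\frac{\kappa_{\beta_1}^{*m_1}}{[m_1]!}*\ldots*\frac{\kappa_{\beta_n}^{*m_n}}{[m_n]!}.
\]
\end{theorem}

\begin{proof}
We use induction on $\sum m_j$, the case $M=0$ being trivial. Let $k$ be the first index with $m_k>0$. Write $M=M_{\beta_k}\oplus N$, and let $Y$ be the orbit of $N$. By (\ref{eqn:gabriel}) and the choice of the order, $\Hom_Q(M_{\beta_k},M)=\End_Q(M_{\beta_k})^{m_k}=\C^{m_k}$, which gives condition (a). The non-zero elements of this space are split injections with cokernel $N$, and $\Ext^1_Q(N,M_{\beta_k})=0$, which gives (b). Hence $\kappa(X)=\kappa_{\beta_k}*\kappa(Y)/[m_k]$.
\end{proof}

\section{The Donaldson-Thomas type identity}\label{sec:DT}

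\subsection{Stability functions}
A {\em stability function} is an additive map $Z:\N^{Q_0}\to\C$ that sends each non-zero vector to a non-zero number with argument in $[0,\pi)$. This argument is the {\em phase} of the vector, and of every module of that dimension. We call $Z$ {\em generic} if vectors of equal phase are proportional. A non-zero module is {\em stable} if all its non-zero proper submodules have smaller phase.

By the additivity of $Z$, the phase of an extension of two non-zero modules lies between their phases, strictly so if these differ. In particular, stable modules are indecomposable. Distinct positive roots are not proportional, so for generic $Z$ the stable modules can be listed as
\[
B_1=M_{\beta_1},\ \ldots,\ B_r=M_{\beta_r},\qquad\text{with phases}\quad\theta_1>\ldots>\theta_r.
\]

\begin{theorem}[{\cite[Theorem 8.5]{Ri}}]\label{thm:Z}
For every Dynkin quiver and every generic stability function $Z$ we have, both in $\HH$ and in $\KK$,
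\[
\Exp(\kappa_{\beta_1})*\ldots*\Exp(\kappa_{\beta_r})=\sum_\gamma c(\Rep_\gamma).
\]
In particular, the left hand side does not depend on $Z$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:Z}}\label{sec:proof}
We start with two observations.
\begin{enumerate}[(i)]
\item A non-zero module of phase $\theta$ contains some $B_j$ with $\theta_j\geq\theta$. Indeed, a minimal one among its non-zero submodules of phase $\geq\theta$ is stable.
\item The image of a non-zero homomorphism from $B_j$ has phase $\geq\theta_j$, with equality only if the homomorphism is injective. Indeed, a non-zero kernel has phase $<\theta_j$.
\end{enumerate}
For $1\leq k\leq r+1$ consider the locus
\[
F_k=\{M\ :\ \Hom_Q(B_j,M)=0\text{ for all }j<k\}.
\]
Then $F_1$ contains all modules, and by (i) the locus $F_{r+1}$ contains only the zero module. For $k\leq r$, observations (i) and (ii) give the two directions of
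\begin{equation}\label{eqn:F}
M\in F_k\quad\Longleftrightarrow\quad M\text{ has no non-zero submodule of phase}>\theta_k.
\end{equation}

Fix $k\leq r$, and partition $F_k$ into the loci (see Section \ref{sec:rep})
\[
X_m=\{M\in F_k\ :\ \dim\Hom_Q(B_k,M)=m\},\qquad m\geq0.
\]
Note that $X_0=F_{k+1}$. We check that for $m\geq1$ Proposition \ref{prop:rec} applies to $\beta=\beta_k$, $X=X_m$ and $Y=X_{m-1}$.

Condition (a) follows from (ii) and (\ref{eqn:F}). For (b), let $0\to B_k\to M\to N\to0$ be exact. By (\ref{eqn:gabriel}), so is
\[
0\to\C\to\Hom_Q(B_k,M)\to\Hom_Q(B_k,N)\to0.
\]
It remains to see that $M\in F_k$ if and only if $N\in F_k$. We have $B_k\in F_k$ by (\ref{eqn:F}), so if $N\in F_k$, then $M\in F_k$ by the left exactness of $\Hom_Q(B_j,-)$. If $N\notin F_k$, then $N$ has a submodule $N'$ of phase $>\theta_k$. Its preimage in $M$ is an extension of $N'$ by $B_k$, hence also has phase $>\theta_k$, and $M\notin F_k$.

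The proposition now gives $[m]\,\kappa(X_m)=\kappa_{\beta_k}*\kappa(X_{m-1})$, and therefore
\[
\kappa(X_m)=\frac{\kappa_{\beta_k}^{*m}}{[m]!}*\kappa(F_{k+1}).
\]
We sum over $m$. The sum is finite in each degree, and additivity yields
\[
\kappa(F_k)=\Exp(\kappa_{\beta_k})*\kappa(F_{k+1}),\qquad k=1,\ldots,r.
\]
Since $\kappa(F_1)=\sum_\gamma c(\Rep_\gamma)$ and $\kappa(F_{r+1})=1$, the theorem follows. \qed

\section{The classes $c^o_\beta$}\label{sec:co}

In this section we work in cohomology. The next formula, which is \cite[Conjecture 9.2]{Ri}, makes Theorems \ref{thm:orbit} and \ref{thm:Z} explicit in the CoHA.

\begin{theorem}\label{thm:co}
For every positive root $\beta$,
\[
c^o_\beta=\prod_{i\in Q_0}\ \prod_{u,v=1}^{\beta(i)}(1+\alpha_{i,u}-\alpha_{i,v}).
\]
\end{theorem}

The right hand side is $c(\mathfrak g)$, where $\mathfrak g=L(\C^\beta,\C^\beta)$ is the adjoint representation of $\GL_\beta$. The complement of $\OO_\beta$ is a linear free divisor \cite{BM}, so the statement is an equivariant relative of the formulas of Aluffi \cite{A} and Liao \cite{L} for complements of free divisors.

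We use the interpolation theorem \cite[Theorem 2.7]{FR}. Let $G$ act linearly on a vector space with finitely many orbits, all invariant under scalars. For an orbit $\Theta$ let $G_\Theta$ be the stabilizer of a point, and let $T_\Theta,N_\Theta$ be the tangent and normal spaces at that point. Suppose that no $e(N_\Theta)$ is a zero divisor in $H^*(BG_\Theta)$. Then the CSM class of an orbit $\Omega$ is the only element of $H^*(BG)$ whose restriction to $H^*(BG_\Theta)$
\begin{itemize}
\item equals $c(T_\Theta)e(N_\Theta)$ for $\Theta=\Omega$;
\item is divisible by $c(T_\Theta)$ and has smaller degree than $c(T_\Theta)e(N_\Theta)$ for $\Theta\neq\Omega$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:co}]
The space $\Rep_\beta$ has finitely many orbits by Gabriel's theorem, and they are invariant under scalars because $Q$ is a tree. Let $\Theta$ be the orbit of a module $M$ with $s$ indecomposable summands. The group $G_\Theta=\Aut(M)$ is connected, and rescaling the summands gives a maximal torus $(\C^*)^s$ of it. From (\ref{eqn:d}) we obtain isomorphisms of $G_\Theta$-representations
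\[
T_\Theta\cong\mathfrak g/\End_Q(M),\qquad N_\Theta\cong\Ext^1_Q(M,M).
\]
By (\ref{eqn:gabriel}), the weight zero occurs $s$ times in $\End_Q(M)$ and does not occur in $N_\Theta$. So $e(N_\Theta)$ is a non-zero element of degree $\dim N_\Theta$ in the domain $H^*(BG_\Theta)$.

The number $\dim\End_Q(M)-\dim N_\Theta=\dim\mathfrak g-\dim\Rep_\beta$ does not depend on $M$, and the case $M=M_\beta$ shows that it is $1$. The restriction of $c(\mathfrak g)$ is $c(T_\Theta)\,c(\End_Q(M))$, and
\[
\deg c(\End_Q(M))\leq\dim\End_Q(M)-s=\deg e(N_\Theta)+1-s.
\]
For $\Theta\neq\OO_\beta$ we have $s\geq2$, so $c(\mathfrak g)$ satisfies the second condition with $\Omega=\OO_\beta$. For $\Theta=\OO_\beta$ we have $c(\End_Q(M))=1=e(N_\Theta)$, which is the first condition.
\end{proof}

\end{document}
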